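\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

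\begin{document}

\title[Relations among special values of Goss $L$-functions]{On the algebraic relations among special values of Goss $L$-functions attached to $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K:=\FF_q(\theta)$. We prove that every projective variety which is unirational over $K$, and is not contained in a coordinate hyperplane, is cut out exactly by the algebraic relations among suitable special values of Goss $L$-functions, normalized by elements of $K^\times$. The values are convergent Euler products attached to pure uniformizable abelian $t$-motives over $K$. Conversely, the relations among such values always define a variety which is unirational over $\oK$. In particular, in contrast with Carlitz zeta values, multiplicatively independent special values can be linearly dependent over $K$.
\end{abstract}

\maketitle

\section{Introduction}

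\subsection{Motivation and Background}
The familiar algebraic relations among special values of motivic $L$-functions, such as $2\zeta(2)^2=5\zeta(4)$, are multiplicative: they say that some monomial in the values is algebraic. Deligne's conjecture \cite{Del79} suggests a reason. It expresses a critical value as a determinant of periods, and for motives obtained from given ones by tensor operations these determinants are monomials in finitely many fundamental periods (see Yoshida \cite{Yos01} and Bhagwat \cite{Bha15}).

In positive characteristic, questions of this kind can be settled unconditionally. Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$, $K:=\FF_q(\theta)$ and $K_\infty:=\FF_q((1/\theta))$. Write $\CC_\infty$ for the completed algebraic closure of $K_\infty$ and $\oK\subset\CC_\infty$ for the algebraic closure of $K$. To an abelian $t$-motive $M$ over $K$, in the sense of Anderson \cite{And86}, Goss attached an $L$-function \cite[Ch.~8]{Goss}. If $M$ is pure and $n$ is an integer larger than its weight $\wt(M)$, then
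\[
L(M,n)=\prod_{\beta}P_\beta^M(\beta^{-n})^{-1}\in K_\infty^\times
\]
is a convergent product over the primes $\beta$ of $A$. We call these elements \textit{special values}. All our statements are insensitive to factors in $K^\times$, so we allow finitely many primes, including those of bad reduction, to be omitted.

The special values of the Carlitz motive are the Carlitz zeta values. Yu \cite{Yu91} proved that they are transcendental, and Chang and Yu \cite{CY07} proved that all algebraic relations among them come from the Euler--Carlitz and the Frobenius relations, both of which are multiplicative. Independence theorems for other families of rank one were obtained by Lutes and Papanikolas \cite{LP13} and by Green and Ngo Dac \cite{GND23}. In higher rank, Gezmi\c{s} and Namoijam \cite{GN} established the transcendence of the special values attached to Drinfeld modules over $K$, building on the class formulas of Taelman \cite{Tae12}, Fang \cite{Fang} and Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ADTR}. Their theorem was recently extended to Artin twists by Ye \cite{Ye26}, and Gezmi\c{s} and Green \cite{GG26} have given further determinant formulas for these values.

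The next problem is to describe the algebraic relations among the special values of arbitrary $t$-motives. The classical picture and the theorem of Chang and Yu suggest that these relations should always be multiplicative, as is the case for geometric $\Gamma$-values \cite{ABP04}. Our purpose is to show that this is false, and to determine which systems of relations do occur.

\subsection{Relations among special values of Goss \texorpdfstring{$L$}{L}-functions}
Our main result, which holds for every $q$, says that special values can be made to behave like any prescribed list of polynomials.

\begin{theorem}\label{T:main}
Let $f_1,\dots,f_m\in K[X_1,\dots,X_d]$ be non-zero. Then there exist
\begin{itemize}
\item[(i)] pure uniformizable abelian $t$-motives $M_1,\dots,M_m$ over $K$, all of the same rank and the same weight, with good reduction away from $\theta$,
\item[(ii)] an integer $n$ larger than this weight, and
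\item[(iii)] elements $\xi_0,\xi_1,\dots,\xi_d\in K_\infty$, algebraically independent over $\oK$,
\end{itemize}
such that
\[
L(M_j,n)\in K^\times\cdot \xi_0\,f_j(\xi_1,\dots,\xi_d),\qquad 1\leq j\leq m.
\]
\end{theorem}

In the other direction, a parametrization by independent variables always exists.

\begin{theorem}\label{T:converse}
Let $M_1,\dots,M_m$ be pure uniformizable abelian $t$-motives over $K$, and let $n_j>\wt(M_j)$ be integers. Then the values $L(M_j,n_j)$ lie in a finitely generated purely transcendental extension of $\oK$.
\end{theorem}

Let $X\subseteq\mathbb{P}^{m-1}$ be a geometrically integral closed subvariety over $K$ which is not contained in a coordinate hyperplane. Call $X$ \textit{a locus of special values} if there are $M_j$ and $n_j$ as in Theorem \ref{T:converse}, and $c_j\in K^\times$, such that the ideal of all $\oK$-algebraic relations among the $c_jL(M_j,n_j)$ is the homogeneous ideal of $X$. The two theorems identify these varieties, up to the field of definition of a parametrization.

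\begin{corollary}\label{C:loci}
If $X$ is unirational over $K$, then it is a locus of special values. If $X$ is a locus of special values, then it is unirational over $\oK$.
\end{corollary}

The case of a line already rules out a general analogue of the theorem of Chang and Yu.

\begin{corollary}\label{C:linear}
For every $m\geq 3$ there are $m$ special values which are multiplicatively independent modulo $\oK^\times$ and span a $K$-vector space of dimension two.
\end{corollary}

\begin{remark}
The motives $M_j$ which we construct are direct sums. Since $L$-values are multiplicative in exact sequences, Corollary \ref{C:linear} shows that the relations among the values of their simple constituents are not generated by multiplicative ones either. Our motives are not built from Drinfeld modules, and we make no claim that the same phenomenon occurs for Drinfeld modules or for Taelman $L$-values.
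\end{remark}

\subsection{Outline of the paper}
In \S2, we recall Papanikolas' theory of periods and introduce a class of matrices from which our $t$-motives are built. In \S3, we use Anderson's trace formula to write special values as finite determinants. This gives Theorem \ref{T:converse}, and also a formula in the style of Deligne's conjecture (Theorem \ref{T:critical}). The principle that $L$-values are determinants of periods is familiar from the class formulas cited above (see also \cite{CGL26}). We give direct proofs of the versions that we need.

In our formula, the role of the Hodge filtration is played by the space of constant vectors in a lattice at $t=\theta$. As Pink \cite{Pink} observed, such a lattice carries more information than a filtration. In \S4, we use this room to store an arbitrary matrix of linear forms, and we realize the resulting lattices by pure objects whose periods are as independent as possible. In \S5, we compute the determinants and prove Theorem \ref{T:main}. The encoding is modeled on Schofield's semi-invariants of quivers \cite{Sch91} and uses Valiant's universality of the determinant \cite{Val79}. The form of the statement was suggested by Vakil's Murphy's law \cite{Vak06}.

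\section{\texorpdfstring{$t$}{t}-motives and their periods}

\subsection{Abelian \texorpdfstring{$t$}{t}-motives}\label{S:motives}
We set
\[
k:=\FF_q(t),\qquad k_\infty:=\FF_q((1/t)),\qquad s:=1/\theta,\qquad w:=1-ts=-s(t-\theta).
\]
Thus $K(t)=k(s)$, and the completion of this field at $t=\theta$ is $k((w))=K((w))$. We call a vector or a matrix \textit{regular} if its entries lie in $k[[w]]=K[[w]]$. Special values are computed in $k_\infty$, and are carried to $K_\infty$ by $t\mapsto\theta$. Let $\TT\subset\CC_\infty[[t]]$ be the Tate algebra of the closed unit disc. For a series $g$ in $t$, we write $g^{[q^i]}$ for the result of raising its coefficients to the power $q^i$.

Let $\Theta\in\Mat_r(K[t])$ have determinant $c(t-\theta)^N$ with $c\in K^\times$. It defines an effective $t$-motive $M_\Theta:=K[t]^r$, with $\tau v:=\Theta v^{[q]}$. Recall that $M=M_\Theta$ is
\begin{itemize}
\item \textit{abelian} if it is free of finite rank over $K[\tau]$;
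\item \textit{pure of weight $i/j$} if there is a $K[[1/t]]$-lattice $\mathcal{L}\subset K((1/t))^r$ such that $\tau^j\mathcal{L}$ generates $t^i\mathcal{L}$;
\item \textit{uniformizable} if $\Upsilon=\Theta\Upsilon^{[q]}$ for some $\Upsilon\in\GL_r(\TT)$.
\end{itemize}
If $\Theta$ is integral at $\beta$ and $c$ is a unit at $\beta$, then $M$ has good reduction at $\beta$, and the factor of $L(M,n)$ at $\beta$ is the inverse of
\begin{equation}\label{E:local}
\det\nolimits_k\big(1-(t-\theta)^{-n}\tau\ \big|\ (k\otimes_{\FF_q}A/\beta)^r\big).
\end{equation}
This is also the determinant of $1-((t-\theta)^{-n}\tau)^{\deg\beta}$ over $k\otimes A/\beta$. If $M$ is pure, then the matrix of $\tau^i$ has degree at most $i\wt(M)+O(1)$ in $t$, and so does its reduction. Hence, for $n>\wt(M)$, \eqref{E:local} differs from $1$ by an element of degree at most $-(n-\wt(M))\deg\beta$. In particular, the Euler product converges and is non-zero.

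\begin{lemma}\label{L:abelian}
If all entries of $\Theta^{-1}$ have negative degree in $t$, then $M_\Theta$ is abelian.
\end{lemma}

\begin{proof}
Let $U$ be the finite dimensional $K$-space of those $v$ for which $\Theta^{-1}v$ has negative degree. Taking the polynomial part $v'$ of $\Theta^{-1}v$, we see that $M_\Theta=U\oplus\Theta K[t]^r$, and that a non-zero $v$ lies in $U+\Theta v'$ with $\deg v'<\deg v$. Now $\Theta v'$ is a $K$-linear combination of images under $\tau$ of vectors of degree at most $\deg v'$. By induction, $U$ generates $M_\Theta$ over $K[\tau]$. Moreover, $\tau$ carries $K$-independent families to $K$-independent families in $\Theta K[t]^r$. A second induction shows that a $K$-basis of $U$ is independent over $K[\tau]$.
\end{proof}

\subsection{Periods}
Fix a power $Q=q^\ell$ and put $g^{(i)}:=g^{[Q^i]}$. On $k(s)$, the twist $g\mapsto g^{(1)}$ is the substitution $s\mapsto s^Q$, which we also denote by $\sigma$. By \textit{a pair} we mean matrices
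\[
\Phi\in\GL_r\big(\oK[t][(t-\theta)^{-1}]\big),\qquad \Psi\in\GL_r(\TT),\qquad \Psi^{(-1)}=\Phi\Psi.
\]
The basic example is $(t-\theta,\Omega)$, where $\Omega$ is a non-zero algebraic multiple of $\prod_{i\geq1}(1-t/\theta^{Q^i})$. Up to a factor in $\oK^\times$, the value $\Omega(\theta)^{-1}$ is the image in $K_\infty$ of
\[
\Pi:=\prod_{i\geq1}(1-t^{1-Q^i})^{-1}\in k_\infty.
\]
We call a pair \textit{normalized} if $\Phi$ has polynomial entries and $\Phi^{-1}$ has entries of negative degree. Every pair becomes normalized after multiplication by a large power of $(t-\theta,\Omega)$. By the argument of Lemma \ref{L:abelian}, a normalized pair defines a rigid analytically trivial dual $t$-motive over $\FF_Q[t]$. Hence the following theorem applies to it.

\begin{theorem}[{\cite[Prop.~3.1.3]{ABP04}, \cite[Thms.~4.2.11, 4.3.1, 4.5.10, 5.2.2]{Pap08}}]\label{T:Pap}
Let $(\Phi,\Psi)$ be a normalized pair.
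\begin{itemize}
\item[(i)] The entries of $\Psi$ are entire.
\item[(ii)] The Zariski closure of $\Psi$ in $\GL_r$ over $\oK(t)$ is a right torsor under a smooth subgroup $\Gamma\subseteq\GL_r$ defined over $\FF_Q(t)$. This is the Tannakian group of the difference module defined by $\Phi$.
\item[(iii)] The transcendence degree of $\oK(\Psi(\theta))$ over $\oK$ equals $\dim\Gamma$.
\end{itemize}
\end{theorem}

Applying (i) to a pair and to its inverse transpose, we see that for every pair, $\Psi$ and $\Psi^{-1}$ are meromorphic, with poles only at the points $\theta^{Q^i}$, $i\geq1$.

\begin{proposition}\label{P:rational}
Given finitely many pairs, the entries of their matrices $\Psi(\theta)$ lie in one finitely generated purely transcendental extension of $\oK$.
\end{proposition}

\begin{proof}
Form the direct sum of the given pairs and of $(1,1)$, and normalize it. The original entries are ratios of the new ones, so it suffices to treat one normalized pair.

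Let $\Sigma:=\oK[t][\Psi,\det\Psi^{-1}]$, and let $\Psi_1,\Psi_2$ be the two copies of $\Psi$ over $\Sigma\otimes_{\oK[t]}\Sigma$. This ring is torsion free over $\oK[t]$, because $\Sigma$ is. By Theorem \ref{T:Pap}(ii), every polynomial over $\FF_Q[t]$ which vanishes on $\Gamma$ therefore vanishes at $\Psi_1^{-1}\Psi_2$. Now evaluate at $t=\theta$. If $\mathcal{Z}$ is the Zariski closure of $\Psi(\theta)$ over $\oK$, we obtain $\mathcal{Z}^{-1}\mathcal{Z}\subseteq\Gamma_\theta$, where $\Gamma_\theta$ is the base change of $\Gamma$ by $t\mapsto\theta$. Since $\mathcal{Z}$ is irreducible and has dimension $\dim\Gamma$, it is a coset of the identity component of $\Gamma_\theta$. A connected linear algebraic group over $\oK$ is a rational variety, and the result follows.
\end{proof}

\subsection{Admissible matrices}\label{S:adm}
We write $\Phi(0)$ for the value of a matrix $\Phi$ at $s=0$, where $w=1$.

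\begin{definition}
A matrix $\Phi\in\GL_r(\FF_q[t,s,w^{-1}])$ is \textit{admissible} if $\gamma:=\Phi(0)$ satisfies $\gamma^2=1$. It has \textit{weight $c\in\mathbb{Z}$} if $t^{-c}\Phi\in\GL_r(K[[1/t]])$.
\end{definition}

This notion does not involve $Q$, which will be chosen last. Given $Q$, there is a unique $\psi\in\GL_r(\FF_q[t][[s]])\subset\GL_r(\TT)$ with
\begin{equation}\label{E:psi}
\psi\gamma=\Phi\psi^{(1)},\qquad \psi(0)=1,
\end{equation}
as one sees by $s$-adic iteration. By Galois descent, there is $\eta\in\GL_r(\FF_{Q^2}[t])$ with $\eta^{(-1)}=\gamma\eta$. Then $(\Phi,\psi^{(1)}\eta)$ is a pair. In particular, $\psi^{(1)}$ and its inverse converge at $t=\theta$, and we may define \textit{the period matrix}
\[
P(\Phi):=\psi|_{s=t^{-Q}}\in\GL_r(k_\infty),
\]
whose image under $t\mapsto\theta$ is $\psi^{(1)}(\theta)$.

If $\Phi$ and $\Phi'$ are admissible of weights $c$ and $c'$, then the operator $\Hom(\Phi',\Phi):x\mapsto\Phi x\Phi'^{-1}$ is admissible of weight $c-c'$. Its period matrix is $x\mapsto P(\Phi)xP(\Phi')^{-1}$.

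Finally, for any $\Phi\in\Mat_r(k[s^{\pm1},w^{-1}])$ we put
\[
L_Q(\Phi,T):=\prod_{\beta\neq\theta}\det\nolimits_k\big(1-T\Phi\sigma\ \big|\ (k\otimes_{\FF_q}A/\beta)^r\big)^{-1}\in k[[T]].
\]
The next proposition allows us to enlarge $Q$ while keeping $q$ fixed.

\begin{proposition}\label{P:motive}
Let $\Phi$ be admissible of weight $-1$, and let $n\geq2$ be such that $w^n\Phi$ is regular. Let $M(\Phi):=(K[t]^r)^\ell$, with
\[
\tau(v_0,\dots,v_{\ell-1}):=(t-\theta)^n\big(\Phi v_{\ell-1}^{[q]},v_0^{[q]},\dots,v_{\ell-2}^{[q]}\big).
\]
Then $M(\Phi)$ is a uniformizable abelian $t$-motive over $K$, pure of weight $n-1/\ell$, with good reduction away from $\theta$. Omitting the prime $\theta$, we have $L(M(\Phi),n)=L_Q(\Phi,1)$. In particular, $L_Q(\Phi,1)\neq0$.
\end{proposition}

\begin{proof}
The inverse of the matrix of $\tau$ has degree at most $1-n$, so Lemma \ref{L:abelian} applies. The matrix of $\tau^\ell$ lies in $t^{n\ell-1}\GL_{r\ell}(K[[1/t]])$, which gives purity. The assertion on reduction holds because $\det\Phi\in\FF_q^\times w^{\mathbb{Z}}$.

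Put $\Upsilon:=\psi\gamma\eta$, so that $\Upsilon=\Phi\Upsilon^{[Q]}$, and let $\zeta_1,\dots,\zeta_\ell$ be an $\FF_q$-basis of $\FF_Q$. The block matrix $((\zeta_j\Upsilon)^{[q^i]})_{0\leq i<\ell,\,1\leq j\leq\ell}$ is invertible by Moore's determinant, and its columns are fixed by $(t-\theta)^{-n}\tau$. Since the Carlitz motive is uniformizable, so is $M(\Phi)$.

Lastly, the operator in \eqref{E:local} permutes $\ell$ summands cyclically, and its $\ell$-th power acts on the first one as $\Phi\sigma$. Hence \eqref{E:local} equals $\det_k(1-\Phi\sigma)$.
\end{proof}

\section{An interpretation of special values in terms of periods}

\subsection{The trace formula}
We use Anderson's trace formula \cite{And00} for the multiplicative group over $\FF_Q$ (see also \cite{TW96} and \cite[Ch.~9]{BP09}). It states that for a Laurent polynomial $\Phi=\sum_i\Phi_is^i$ with $\Phi_i\in\Mat_r(k)$,
\begin{equation}\label{E:trace}
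L_Q(\Phi,T)=\det\big(1-T(\Phi_{i-Qj})_{|i|,|j|\leq J}\big)\qquad\text{for all large }J.
\end{equation}

Now let $\Phi\in\Mat_r(k[s^{\pm1},w^{-1}])$. For $h\in k[s]^r$, let $u(h)$ be the polynomial part of the rational function $\Phi h^{(1)}$ of $s$. Let $H_J\cong(k[[s]]/s^J)^r$ be the space of $h\in k[s]^r$ of degree less than $J$. Let $u_J:H_J\to H_J$ be $u$ followed by reduction modulo $s^J$.

\begin{proposition}\label{P:trace}
If $\deg_s\Phi<Q-1$, then $L_Q(\Phi,T)$ is entire over $k_\infty$, and
\[
L_Q(\Phi,1)=\lim_{J\to\infty}\det(1-u_J).
\]
\end{proposition}

\begin{proof}
Expand $\Phi=\sum_{i<Q-1}\Phi_is^i$ at $s=\infty$. Since $w^{-1}=-\sum_{i\geq1}(ts)^{-i}$, we have $|\Phi_i|\leq C|t|^i$ for some constant $C$.

Apply \eqref{E:trace} to the truncation $\sum_{i\geq-I}\Phi_is^i$. For $j<0$, the block $\Phi_{i-Qj}$ vanishes unless $i<j$. Hence the negative indices span an invariant subspace on which the matrix is nilpotent, and they may be discarded. Conjugating the remaining matrix by $\diag(t^i)$ gives blocks $t^{j-i}\Phi_{i-Qj}$, of norm at most $C|t|^{-(Q-1)j}$. The truncation affects only the columns with $j>I/Q$. So these matrices converge in norm, as $I\to\infty$, to the transpose of the matrix of a completely continuous operator, and their Fredholm determinants converge \cite{Ser62}.

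Each coefficient of the Euler product also converges as $I\to\infty$. Therefore $L_Q(\Phi,T)$ is the Fredholm determinant of $(\Phi_{i-Qj})_{i,j\geq0}$, which is the matrix of $u$.
\end{proof}

\subsection{Arbitrary special values}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Take $Q=q$. By Proposition \ref{P:rational}, it suffices to show that each value $L(M_\Theta,n)$ is a polynomial over $K$ in entries of matrices $\Psi(\theta)$ coming from pairs.

Rescaling the basis multiplies $\Theta$ by a $(q-1)$-st power. We may thus assume that $\Theta\in\Mat_r(A[t])$, and that modulo each prime either $\det\Theta\neq0$ or $\Theta=0$. Put $\Phi:=(t-\theta)^{-n}\Theta$. Then $\deg_s\Phi\leq0$ and $L(M_\Theta,n)\in k^\times L_q(\Phi,1)$. Since $M_\Theta$ is uniformizable, $\Phi$ belongs to a pair $(\Phi,\Psi)$.

Choose $\nu$ so that $(sw)^\nu\Phi$ is a polynomial in $s$. Write $h\in k[[s]]^r$ as $h'+h''$, with $\deg_s h'\leq\nu$ and $s^{\nu+1}\mid h''$, and put $Dh:=h-\Phi h''^{(1)}$. The operator $D$ is unipotent on each $H_J$, and it is bijective on both $k[[s]]^r$ and $\FF_q[t][[s]]^r$. For a polynomial $h$, let
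\[
\epsilon(h):=(h',\ h^{(1)}\bmod w^\nu)\in E:=H_{\nu+1}\oplus(k[w]/w^\nu)^r.
\]
The polar parts of $\Phi h^{(1)}$ at $s=0$ and at $w=0$ are linear functions of $\epsilon(h)$. Hence $1-u=D+B\epsilon$ for a $k$-linear map $B:E\to k[s,w^{-1}]^r$, and
\begin{equation}\label{E:finite}
\det(1-u_J)=\det\big(1+\epsilon D^{-1}B\ \big|\ E\big),
\end{equation}
where $D^{-1}B$ is truncated modulo $s^J$.

Choose a basis of $E$ which $B$ maps into $\FF_q[t,s,w^{-1}]^r$, and let $h=D^{-1}Bx$ for a basis vector $x$. Then $h\in\TT^r$, and $h=\Phi h^{(1)}+v$ with $v\in K[t][(t-\theta)^{-1}]^r$. Thus
\[
\begin{bmatrix}\Phi&v\\0&1\end{bmatrix},\qquad\begin{bmatrix}\Psi&h^{(1)}\\0&1\end{bmatrix}
\]
form a pair. In particular, $h^{(1)}$ converges at $t=\theta$, and we can let $J\to\infty$ in \eqref{E:finite}.

It remains to identify $\epsilon(h)$. Let $l\geq1$ satisfy $q^l\geq\nu$. Iterating the equation for $h$ gives $h^{(1)}=Sh^{(l)}+S'$, where $S$, $S^{-1}$ and $S'$ are rational and regular. Since $s^{q^l}\equiv t^{-q^l}\pmod{w^\nu}$, the vector $h^{(l)}$ is congruent modulo $w^\nu$ to its value at $w=0$. Hence the coordinates of $\epsilon(h)$ are $k$-linear combinations of $1$ and of the entries of $h^{(1)}|_{w=0}$. Under $t\mapsto\theta$, the latter become the entries of $h^{(1)}(\theta)$, as required.
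\end{proof}

\subsection{Critical values}
For an admissible matrix $\Phi$ with $\gamma=\Phi(0)$, we define
\[
E(\Phi):=\{v\in k^r:\gamma v=v\},\qquad F(\Phi):=\{v\in k^r:\Phi v\text{ is regular}\}.
\]
They replace the invariants of complex conjugation and the step $F^0$ of the Hodge filtration in \cite{Del79}. We call $\Phi$ \textit{critical} if $\dim E(\Phi)+\dim F(\Phi)=r$.

\begin{theorem}\label{T:critical}
Let $\Phi$ be admissible and critical. Assume that $w^Q\Phi$ is regular and that $\deg_s\Phi<Q-1$. Then
\[
L_Q(\Phi,1)\in k\cdot\det\big(P(\Phi):E(\Phi)\otimes k_\infty\to(k^r/F(\Phi))\otimes k_\infty\big),
\]
where the determinant is taken in $k$-bases.
\end{theorem}

\begin{proof}
Write $E=E(\Phi)$. Let $\Phi_-\in w^{-1}\Mat_r(k[w^{-1}])$ be the polar part of $\Phi$. For $h\in k[s]^r$, the difference $h^{(1)}-h(t^{-Q})$ is divisible by $w^Q$, so
\[
u(h)=\Phi h^{(1)}-\Phi_-\,h(t^{-Q}).
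\]
Choose a surjection $\pi:k^r\to E$ with kernel $F(\Phi)$, and a projection $\pi_0$ of $k^r$ onto $E$. Since $\Phi_-$ annihilates $F(\Phi)$, we can write $\Phi_-=B\pi$. Consider the maps
\[
D:=1-\Phi\sigma,\qquad\epsilon(h):=\pi h(t^{-Q}),\qquad\epsilon_0(h):=\pi_0h(0)
\]
on $H_J$, and let $\psi_J:E\to H_J$ send $v$ to $\psi v\bmod s^J$. By \eqref{E:psi}, we have $D\psi_J=0$ and $\epsilon_0\psi_J=1$. Therefore
\[
1-u_J=D+B\epsilon=(D+B\epsilon_0)\big(1+\psi_J(\epsilon-\epsilon_0)\big).
\]
The first factor preserves $sH_J$ and is unipotent there. Its determinant is thus $\det(1-\gamma+B(0)\pi_0)\in k$, which does not depend on $J$. The determinant of the second factor is
\[
\det\big(1+(\epsilon-\epsilon_0)\psi_J\ \big|\ E\big)=\det(\epsilon\psi_J\mid E),
\]
and this tends to $\det(\pi P(\Phi)\mid E)$. We conclude by Proposition \ref{P:trace}.
\end{proof}

For example, $w^{-1}$ is admissible and critical of weight $-1$, and the proof gives
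\begin{equation}\label{E:Pi}
L_Q(w^{-1},1)=\Pi.
\end{equation}

\section{Explicitly constructed admissible matrices}

\subsection{Lattices attached to polynomials}\label{S:lattices}
Let $f_1,\dots,f_m$ be as in Theorem \ref{T:main}, where we may assume that $d\geq1$. We regard them as polynomial functions on $Y:=k^d$, by $\theta\mapsto t$. The theorem is unaffected by an invertible affine change of variables over $k$, and by multiplying the $f_j$ by constants. Hence we may assume that $f_j(0)=1$ for all $j$.

There are then square matrices $\cA_j$, whose entries are linear forms on $Y$, with
\begin{equation}\label{E:valiant}
f_j=\det(1-\cA_j).
\end{equation}
Indeed, write $1-f_j$ as a sum of products of linear forms. Take a bouquet of directed cycles through one vertex, with one cycle for each product and with edges labeled by its factors. No two cycles are disjoint, so the adjacency matrix $\cA_j$ satisfies \eqref{E:valiant}. Adding isolated vertices, we give all the $\cA_j$ the same size $e\geq1$. Rescaling the variables, we arrange that their coefficients lie in $\FF_q[1/t]$.

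Put $R:=me$ and $\cA:=\diag(\cA_1,\dots,\cA_m)$. Let $I_j\subseteq\{1,\dots,R\}$ index the $j$-th block, and let $\bar\imath\in\{1,\dots,e\}$ be the position of $i$ within its block. We set
\[
a:=2e+1,\qquad b:=Ra,\qquad \phi_i:=w^{-(i-1)a}+w^{2\bar\imath-1}\quad(1\leq i\leq R).
\]
The $\phi_i$ are $k$-linearly independent modulo $w^ak[[w]]$.

We work with the graded $k$-spaces $V=V_1\oplus V_0\oplus V_{-1}$ and $W=W_1\oplus W_0\oplus W_{-1}$, where
\[
V_{\pm1}:=kz\oplus Y,\qquad V_0:=Y^R,\qquad W_{\pm1}:=k^e,\qquad W_0:=k.
\]
Here $z$ is an additional basis vector. On either space, let $\iota$ be the involution which exchanges the two outer summands and is the identity on the middle one, and let $\delta:=\diag(w,1,w^{-1})$. Define $\alpha_i:V_0\to V_1$ by
\[
\alpha_i(y_1,\dots,y_R):=\Big(\sum_{l=1}^R\cA_{il}(y_l)\Big)z+y_i,
\]
and consider the automorphisms of $V((w))$ and $W((w))$ given by
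\[
\Lambda_{\cA}:=\begin{bmatrix}1&\sum_i\phi_i\alpha_i&0\\0&w^a&0\\0&0&\diag(1,w^{-b})\end{bmatrix},\qquad
\Lambda_j':=\begin{bmatrix}1&(\phi_i)_{i\in I_j}&0\\0&w^a&0\\0&0&1\end{bmatrix}.
\]
The block $\diag(1,w^{-b})$ refers to $V_{-1}=kz\oplus Y$. Everything that follows applies equally when $\cA$ is replaced by the zero matrix, and we indicate this case by the subscript $0$.

Let $\cH:=\Hom_k(W,V)=\bigoplus_{i=-2}^2\cH_i$, where $\cH_i$ consists of the maps which raise the degree by $i$. We write elements of $\cH_0$ as $(x_1,y,x_{-1})$, with $x_{\pm1}:k^e\to kz\oplus Y$ and $y\in Y^R$. Let $\cG_{\cA,j}\subseteq\cH_0$ be defined by the vanishing of
\begin{equation}\label{E:conditions}
x_1(\mathbf{e}_{\bar\imath})-\alpha_i(y)\ \ (i\in I_j),\qquad y_i\ \ (i\notin I_j),\qquad x_{-1}\bmod kz,
\end{equation}
where $\mathbf{e}_1,\dots,\mathbf{e}_e$ is the standard basis. These expressions are coordinates on $\cH_0/\cG_{\cA,j}$. Put $\cF_{\cA,j}:=\cH_{>0}\oplus\cG_{\cA,j}$.

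\begin{lemma}\label{L:F}
For all large $\mu$, an element $x\in\cH$ lies in $\cF_{\cA,j}$ if and only if $(\Lambda_{\cA}\delta^\mu)x(\Lambda_j'\delta^\mu)^{-1}$ is regular.
\end{lemma}

\begin{proof}
Conjugation by $\delta^\mu$ multiplies $\cH_i$ by $w^{i\mu}$. Take $\mu$ larger than the orders of the poles of the operator $x\mapsto\Lambda_{\cA}x\Lambda_j'^{-1}$ and of its inverse. Then the components of $x$ of positive degree impose no condition, and those of negative degree must vanish.

For $x=(x_1,y,x_{-1})\in\cH_0$, the matrix $\Lambda_{\cA}x\Lambda_j'^{-1}$ has diagonal blocks $x_1$, $y$ and $\diag(1,w^{-b})x_{-1}$. Its only other non-zero block is
\[
w^{-a}\Big(\sum_{i=1}^R\phi_i\alpha_i(y)-\sum_{i\in I_j}\phi_ix_1(\mathbf{e}_{\bar\imath})\Big).
\]
By the independence of the $\phi_i$, this block is regular exactly when $\alpha_i(y)=x_1(\mathbf{e}_{\bar\imath})$ for $i\in I_j$ and $\alpha_i(y)=0$ for $i\notin I_j$. As $\cA$ is block diagonal, the latter conditions say that $y_i=0$ for all $i\notin I_j$.
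\end{proof}

\subsection{Realization by admissible matrices}
We need the following form of Birkhoff's factorization.

\begin{lemma}\label{L:Birkhoff}
Let $g\in\SL_r(\FF_q((w)))$. Suppose that $gy$ is regular for no non-zero $y\in w^{-1}\FF_q[w^{-1}]^r$. Then $g\in\GL_r(\FF_q[[w]])\GL_r(\FF_q[w^{-1}])$.
\end{lemma}

\begin{proof}
By the classification of vector bundles on $\mathbb{P}^1$, we can write $g=g_+\diag(w^{n_i})g_-$, with $g_+$ and $g_-$ in the two groups and $\sum n_i=0$. If some $n_i$ were positive, then $y=w^{-1}g_-^{-1}\mathbf{e}_i$ would contradict the hypothesis.
\end{proof}

\begin{proposition}\label{P:realize}
For arbitrarily large $\mu$, there exist admissible matrices $\Phi_{\cA}$ and $\Phi_0$ of weight $0$ on $V$, and $\Phi_1',\dots,\Phi_m'$ of weight $1$ on $W$, with the following property. If $\Phi$ is one of them and $\Lambda$ is the corresponding matrix among $\Lambda_{\cA},\Lambda_0,\Lambda_1',\dots,\Lambda_m'$, then $\gamma=\Phi(0)$ is conjugate to $\iota$ over $k$, and
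\begin{equation}\label{E:coset}
\Phi\in\GL(k[[w]])\cdot\Lambda\delta^\mu\gamma.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} Consider the matrices of determinant one
\[
G:=\begin{bmatrix}w^{-b}&\phi_1\ \cdots\ \phi_R\\0&w^a\,1_R\end{bmatrix},\qquad
G_j':=\begin{bmatrix}w^{-2}\,1_e&(w^{-1}\phi_i)_{i\in I_j}\\0&w^{2e}\end{bmatrix}.
\]
We claim that both lie in $\GL(\FF_q[[w]])\GL(\FF_q[w^{-1}])$. In what follows, all the $y_i$ belong to $w^{-1}\FF_q[w^{-1}]$.

Suppose that $G(y_0,\dots,y_R)^{\mathrm{tr}}$ is regular. Then the exponents occurring in $y_1,\dots,y_R$ lie in $[-a,-1]$. In the first coordinate, $w^{-b}y_0$ has exponents below $-Ra$, the term $w^{-(i-1)a}y_i$ has exponents in $[-ia,-(i-1)a-1]$, and the remaining terms have exponents above $-a$. Looking at the exponents below $-a$, we get $y_i=0$ for $i\neq1$. Then $(1+w)y_1$ is regular, so $y_1=0$. Lemma \ref{L:Birkhoff} now applies to $G$.

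Next, suppose that the row $((y_i)_{i\in I_j},y_0)\,G_j'^{-1}$ is regular. This means that the exponents of each $y_i$ with $i\in I_j$ lie in $\{-2,-1\}$, and that
\[
y_0\equiv w\sum_{i\in I_j}y_i\phi_i\pmod{w^{2e}}.
\]
If $i\in I_j$ is the largest index with $y_i\neq0$, then the right side has degree $2\bar\imath-2$ or $2\bar\imath-1$. This lies in $[0,2e-1]$, which is impossible. So the row is zero, and Lemma \ref{L:Birkhoff} applies to the inverse transpose of $G_j'$. The claim follows.

\textit{Step 2.} Decompose $V$ as $kz\oplus Y\oplus V_0\oplus kz\oplus Y$. We have
\begin{align*}
\Lambda_{\cA}\delta^\mu&=\diag\left(\begin{bmatrix}1&\rho\\0&G\otimes1_Y\end{bmatrix},1\right)\cdot\diag(w^\mu,w^{\mu+b},1,w^{-\mu},w^{-\mu-b}),\\
\Lambda_j'\delta^\mu&=w\diag(G_j',1)\cdot\diag(w^{\mu+1},1,w^{-\mu-1}),
\end{align*}
where $\rho$ is a row over $\FF_q[1/t][w^{\pm1}]$. Since $1/t=s/(1-w)$, its entries lie in $\FF_q[s]((w))$. Write $G\otimes1_Y=g_+g_-$ as in Step 1. Split $\rho g_-^{-1}=\rho_++\rho_-$, with $\rho_+$ regular and $\rho_-$ defined over $\FF_q[s,w^{-1}]$. Then
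\[
\begin{bmatrix}1&\rho\\0&G\otimes1_Y\end{bmatrix}=\begin{bmatrix}1&\rho_+\\0&g_+\end{bmatrix}\begin{bmatrix}1&\rho_-g_-\\0&g_-\end{bmatrix}.
\]
In every case we have therefore obtained
\begin{equation}\label{E:step2}
\Lambda\delta^\mu\in\GL(k[[w]])\cdot w^c\,h\,\mathsf{D}.
\end{equation}
Here $c=0$ on $V$ and $c=1$ on $W$, the matrix $\mathsf{D}$ is the diagonal factor on the right in the formulas above, and $h\in\GL(\FF_q[s,w^{-1}])$ does not depend on $\mu$. Multiplying $h$ on the left by a constant matrix, we may assume that $h(0)=1$.

\textit{Step 3.} Let $p^\kappa$ be a large power of $p$, and put $\mu:=p^\kappa-b$. Pair each basis vector of degree $1$ with its image under $\iota$. On such a pair, $\mathsf{D}$ acts as $\diag(w^N,w^{-N})$, where $N=p^\kappa-\nu$ and $0\leq\nu\leq b$. Since $w^{p^\kappa}+(ts)^{p^\kappa}=1$, we have the identity
\[
B_N:=\begin{bmatrix}w^{-\nu}&-s^{p^\kappa}(t/w)^\nu\\(t/w)^N&-w^{-N}\end{bmatrix}
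=\begin{bmatrix}1&s^{p^\kappa}t^\nu w^{N-\nu}\\0&1\end{bmatrix}
\begin{bmatrix}w^N&0\\0&w^{-N}\end{bmatrix}
\begin{bmatrix}1&0\\t^N&-1\end{bmatrix}.
\]
The entries of $B_N$ have degree at most $0$ in $t$, and $\det B_N=-1$. The last factor equals $B_N(0)$. It is an involution with a cyclic vector, so it is conjugate over $k$ to the exchange of coordinates, also when $p=2$. Thus $B_N$ is admissible of weight $0$.

Let $\mathbf{B}$ be the direct sum of these blocks and of the identity in degree $0$, and put $\Phi:=w^ch\mathbf{B}$. It is admissible of weight $c$, and $\gamma=\mathbf{B}(0)$ is conjugate to $\iota$. Moreover, $\mathbf{B}=U\mathsf{D}\gamma$ with $U\equiv1\pmod{w^{p^\kappa-2b}}$. As $h$ does not depend on $\kappa$, we have $hUh^{-1}\in\GL(k[[w]])$ for large $\kappa$. Now \eqref{E:coset} follows from \eqref{E:step2}.
\end{proof}

Let $\Ad\Phi$ denote conjugation by $\Phi$. For each of these matrices, $\Ad\Phi$ is not regular. Indeed, $\Lambda\delta^\mu$ has constant eigenvectors with eigenvalues $w^\mu$ and $w^{-\mu}$, so $\Ad(\Lambda\delta^\mu)$ has the eigenvalue $w^{-2\mu}$.

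\subsection{Independence of the periods}
Multiplying $\Phi$ on the left by a matrix $\varepsilon\in\SL_r(\FF_q[s])$ with $\varepsilon(0)=1$ preserves all the properties in Proposition \ref{P:realize}. We use this freedom to make the Galois group as large as possible.

\begin{proposition}\label{P:generic}
Let $\Phi$ be admissible of size $r\geq3$, and suppose that $\Ad\Phi$ is not regular. There exists $\varepsilon\in\SL_r(\FF_q[s])$ with $\varepsilon(0)=1$ such that the following holds for all large $Q$. The image of $P(\varepsilon\Phi)$ in $\PGL_r$ is a generic point over $k$, and $\Pi$ is transcendental over the field generated by this point over $k$.
\end{proposition}

\begin{proof}
\textit{Step 1: the choice of $\varepsilon$.} Let $E_1,\dots,E_{r^2-r}$ be the off-diagonal matrix units. Choose $C$ and $N$ so that $w^C\Ad\Phi$ is a polynomial in $s$ of degree less than $N$, and put
\[
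\varepsilon:=\prod_l\big(1+s^{3^{l-1}N}E_l\big).
\]
Each $\Ad(1+y_lE_l)$ has degree at most two in $y_l$. Hence the substitution $y_l=s^{3^{l-1}N}$ keeps distinct the monomials of
\begin{equation}\label{E:kronecker}
\prod_l\Ad(1+y_lE_l)\cdot w^C\Ad\Phi.
\end{equation}
Suppose that a subspace of $\Mat_r$ defined over $k$ is stable under $\Ad(\varepsilon\Phi)$. Then it is stable under all coefficients of \eqref{E:kronecker}, and so under \eqref{E:kronecker} for all values of the $y_l$. It is therefore stable under $\Ad\Phi$ and under every $\Ad(1+y_lE_l)$, hence under $\SL_r$. Since $r\geq3$, such a subspace consists of scalars or contains $\mathfrak{sl}_r$. From now on we replace $\Phi$ by $\varepsilon\Phi$.

\textit{Step 2: two subspaces attached to the Galois group.} Let $\Psi:=\Omega^{n}\psi^{(1)}\eta$, with $n$ so large that $((t-\theta)^n\Phi,\Psi)$ is normalized, and let $\Gamma$ be as in Theorem \ref{T:Pap}. Let $\mathfrak{a}\subseteq\Mat_r(\FF_Q(t))$ be either $\Lie\Gamma$ or the linear span of the identity component $\Gamma^\circ$. We claim that, for large $Q$, the space $\mathfrak{a}$ consists of scalars or contains $\mathfrak{sl}_r$.

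By Tannakian duality, $\Psi\Gamma\Psi^{-1}$ is defined over $\oK(t)$, and it is the stabilizer of all difference submodules of all tensor constructions on the difference module of $(t-\theta)^n\Phi$. The automorphisms of $\oK$ over $K$ commute with twisting and fix $\Phi$, so they preserve this group. Hence the subspace spanned by $\Psi\mathfrak{a}\Psi^{-1}$ is defined over $K^{1/p^i}(t)=k(s^{1/p^i})$ for some $i$. The same holds for its $(-1)$-st twist, which we call $\mathfrak{b}$.

On the other hand, $\mathfrak{b}$ is the conjugate of $\mathfrak{a}$ by $\psi\gamma\eta$, so the ratios of its Pl\"ucker coordinates lie in $\FF_{Q^2}(t)((s))$. This field meets $k(s^{1/p^i})$ in $k(s)$. Thus $\mathfrak{b}$ is defined over $k(s)$, and it satisfies
\[
\mathfrak{b}^{(1)}=\Phi^{-1}\mathfrak{b}\,\Phi.
\]
Let $\deg\mathfrak{b}$ be the largest degree in a system of coprime Pl\"ucker coordinates of $\mathfrak{b}$ in $k[s]$. The last equation gives $Q\deg\mathfrak{b}\leq\deg\mathfrak{b}+C'$, where $C'$ depends only on $\Phi$. For $Q>C'+1$ we get $\deg\mathfrak{b}=0$. Then $\mathfrak{b}$ is defined over $k$ and is stable under $\Ad\Phi$. Since $\mathfrak{a}$ is conjugate to $\mathfrak{b}$, the claim follows from Step 1.

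\textit{Step 3: conclusion.} Suppose that $\Lie\Gamma$ consists of scalars. Then $\dim\Gamma\leq1$, so $\Gamma^\circ$ is commutative, and its span cannot contain $\mathfrak{sl}_r$. By Step 2, $\Gamma^\circ$ is central. By Theorem \ref{T:Pap}(ii), the entries of $\Ad\Psi$ are then algebraic over $\oK(t)$, and so they have only finitely many poles. However, in the identity
\[
\Ad\Psi=\Ad\Phi^{(1)}\cdots\Ad\Phi^{(i)}\cdot\Ad\Psi^{(i)},
\]
the factor $\Ad\Phi^{(i)}$ has a pole at $t=\theta^{Q^i}$, while all the other factors are holomorphic and invertible there. This holds for every $i\geq1$, which is a contradiction.

Hence $\Lie\Gamma\supseteq\mathfrak{sl}_r$. As $\Gamma$ is smooth, it has codimension at most one in $\GL_r$. Proper closed subgroups of $\SL_r$ have codimension at least two, so $\Gamma\supseteq\SL_r$. Furthermore, $\det\Psi$ is an $\oK(t)$-multiple of a positive power of $\Omega$, and is transcendental over $\oK(t)$. Thus $\Gamma=\GL_r$.

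By Theorem \ref{T:Pap}(iii), the $r^2$ entries of $\Pi^{-n}P(\Phi)$ are algebraically independent over $k$. Since $\det\Phi\in\FF_q^\times w^{\mathbb{Z}}$, the determinant of this matrix is a power of $\Pi$. So its entries are algebraic over the field generated by their ratios and by $\Pi$. This field therefore has transcendence degree $r^2$ over $k$, which gives both assertions.
\end{proof}

\section{The Proof of Theorem \ref{T:main}}

We first compute the determinant which appears in Theorem \ref{T:critical}. Let $\cH^\iota$ be the space of $x\in\cH$ with $\iota x=x\iota$. Such an $x$ is determined by its component in $\cH_{<0}$, which is arbitrary, and by its component in $\cH_0$, which has the form $(x_1,y,x_1)$. Comparing with \eqref{E:conditions}, we get
\begin{equation}\label{E:dimension}
\dim\cH^\iota=\dim\cH_{<0}+(d+1)e+dR=\dim\cH/\cF_{\cA,j}.
\end{equation}
Using $k$-bases, we can thus define a function on $\GL(V)\times\GL(W)$ by
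\[
\Delta_{\cA,j}(g,g'):=\det\big(\cH^\iota\to\cH/\cF_{\cA,j},\ \ x\mapsto gxg'^{-1}\big).
\]
We write $\sim$ for equality up to a factor in $k^\times$.

\begin{proposition}\label{P:factor}
There exist dense open subsets $\mathcal{U}\subseteq\GL(V)$ and $\mathcal{U}'\subseteq\GL(W)$ which are stable under scalars, nowhere vanishing functions $\omega$ on $\mathcal{U}$ and $\omega'$ on $\mathcal{U}'$, and a dominant morphism $\xi:\mathcal{U}\to Y$ which is invariant under scalars, such that
\[
\Delta_{\cA,j}(g,g')\sim\omega(g)\,\omega'(g')\,\det\big(1-\cA_j(\xi(g))\big)
\]
on $\mathcal{U}\times\mathcal{U}'$. These data are defined over $k$, and depend neither on $\cA$ nor on $j$.
\end{proposition}

\begin{proof}
For $g\in\GL(V)$, put $\iota_g:=g\iota g^{-1}$, and let $\lambda=\lambda(g)$ be the block $V_1\to V_{-1}$ of $\iota_g$. We view $\lambda$ as an endomorphism of $kz\oplus Y$, and we assume that it is invertible. Since $\iota_g-1$ has rank $\dim V_1$, its kernel is then a complement of $V_1$ in $V$. So this kernel meets $V_1\oplus V_0$ in the graph of a map $V_0\to V_1$.

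Let $\tilde g$ be the identity on $V_1$, let it carry $V_0$ onto this graph by the graph map, and let it send $\iota v$ to $\iota_gv$ for $v\in V_1$. Then $\tilde g\iota\tilde g^{-1}=\iota_g$, and we obtain a factorization
\[
g=g_+\cdot\diag(1,1,\lambda)\cdot g_\iota,
\]
where $g_+-1$ strictly raises the degree and $g_\iota$ commutes with $\iota$. Every invertible $\lambda$ occurs, as one sees by taking $g=\diag(1,1,\lambda)$.

Let $\lambda_Y$ be the block $Y\to Y$ of $\lambda$, and let $\mathcal{U}$ be the set where $\lambda$ and $\lambda_Y$ are invertible. Define $\xi=\xi(g)\in Y$ by $\lambda(z+\xi)\in kz$. This morphism is dominant and invariant under scalars. In the same way, write $g'=g'_+\diag(1,1,\lambda')g'_\iota$ on the set $\mathcal{U}'$ where $\lambda'$ is invertible.

The factors $g_\iota$ and $g'_\iota$ act on $\cH^\iota$. They contribute to $\Delta_{\cA,j}$ the product of a function of $g$ and a function of $g'$, which are independent of $\cA$ and $j$. The factors $g_+$ and $g'_+$ preserve $\cF_{\cA,j}$ and act unipotently on $\cH$, so they contribute $1$. The diagonal factors preserve the grading of $\cH$, and their determinant on $\cH_{<0}$ is $(\det\lambda)^{e+1}$.

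It remains to compute the determinant of
\[
(x,y)\longmapsto(x,y,\lambda x\lambda'^{-1})\bmod\cG_{\cA,j}
\]
in the coordinates \eqref{E:conditions}. Write $x(\mathbf{e}_l)=c_lz+v_l$, with $c_l$ a scalar and $v_l\in Y$. We eliminate $y$ by means of the coordinates $y_i$ for $i\notin I_j$, and the $Y$-components $v_{\bar\imath}-y_i$ for $i\in I_j$. Modulo $kz$, we have $\lambda x(\mathbf{e}_l)\equiv\lambda_Y(v_l-c_l\xi)$. After removing the factor $(\det\lambda_Y)^e(\det\lambda')^{-d}$, we are left with the determinant of the linear forms
\[
c_l-\sum_{l'=1}^e(\cA_j)_{ll'}(v_{l'}),\qquad v_l-c_l\xi\qquad(1\leq l\leq e).
\]
Eliminating the $v_l$, we find that it equals $\det(1-\cA_j(\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We make the reductions of \S\ref{S:lattices}, and then choose the remaining data in the following order. First take $\mu$ so that Lemma \ref{L:F} and Proposition \ref{P:realize} hold for both $\cA$ and $0$. Next, modify each of $\Phi_{\cA},\Phi_0,\Phi_1',\dots,\Phi_m'$ as in Proposition \ref{P:generic}. Finally, take $Q$ so large that Proposition \ref{P:generic} holds for all of them, and that the numerical hypotheses of Theorem \ref{T:critical} hold for
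\[
\Xi_{\cA,j}:=\Hom(\Phi_j',\Phi_{\cA})\qquad\text{and}\qquad\Xi_{0,j}:=\Hom(\Phi_j',\Phi_0).
\]
These matrices are admissible of weight $-1$.

For each $\Phi$ among $\Phi_{\cA},\Phi_0,\Phi_j'$, write $\gamma=\Phi(0)=S\iota S^{-1}$ with $S$ defined over $k$, and form the matrix $\gamma P(\Phi)S$. Call the results $g_{\cA}$, $g_0$ and $g_j'$. They have entries in $k_\infty$ and are generic modulo scalars, so they lie in $\mathcal{U}$ or in $\mathcal{U}'$.

Let $\gamma,S$ belong to $\Phi_{\cA}$, and let $\gamma',S'$ belong to $\Phi_j'$. By \eqref{E:coset} and Lemma \ref{L:F},
\[
E(\Xi_{\cA,j})=S\,\cH^\iota S'^{-1},\qquad F(\Xi_{\cA,j})=\gamma^{-1}\cF_{\cA,j}\,\gamma'.
\]
By \eqref{E:dimension}, $\Xi_{\cA,j}$ is critical. Its $L$-value is non-zero by Proposition \ref{P:motive}, so Theorem \ref{T:critical} gives $L_Q(\Xi_{\cA,j},1)\sim\Delta_{\cA,j}(g_{\cA},g_j')$. The same holds with $0$ in place of $\cA$. Put $(\xi_1,\dots,\xi_d):=\xi(g_{\cA})\in k_\infty^d$. Proposition \ref{P:factor} and \eqref{E:valiant} now yield
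\begin{align*}
L_Q(\Xi_{\cA,j},1)&\sim\omega(g_{\cA})\,\omega'(g_j')\,f_j(\xi_1,\dots,\xi_d),\\
L_Q(\Xi_{0,j},1)&\sim\omega(g_0)\,\omega'(g_j').
\end{align*}
Define
\[
\Xi_j:=\Xi_{\cA,j}\oplus\bigoplus_{i\neq j}\Xi_{0,i},\qquad
\xi_0:=\omega(g_{\cA})\,\omega(g_0)^{m-1}\prod_{i=1}^m\omega'(g_i')\in k_\infty^\times.
\]
Then
\begin{equation}\label{E:final}
L_Q(\Xi_j,1)\sim\xi_0\,f_j(\xi_1,\dots,\xi_d),\qquad1\leq j\leq m.
\end{equation}

Since $\xi$ is dominant and invariant under scalars, Proposition \ref{P:generic} shows that $\xi_1,\dots,\xi_d$ and $\Pi$ are algebraically independent over $k$. If $\xi_0$ is algebraic over $k(\xi_1,\dots,\xi_d)$, we replace every $\Xi_j$ by $\Xi_j\oplus w^{-1}$, and $\xi_0$ by $\xi_0\Pi$. By \eqref{E:Pi}, this preserves \eqref{E:final}. We may thus assume that $\xi_0,\dots,\xi_d$ are algebraically independent over $k$.

Finally, choose $n\geq2$ such that every $w^n\Xi_j$ is regular, and let $M_j:=M(\Xi_j)$. By Proposition \ref{P:motive}, these $t$-motives have the required properties, and $L(M_j,n)\sim L_Q(\Xi_j,1)$. The theorem follows from \eqref{E:final} on replacing $t$ by $\theta$.
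\end{proof}

\begin{proof}[Proof of Corollary \ref{C:loci} and Corollary \ref{C:linear}]
If $X$ is unirational over $K$, it is the closure of the image of a rational map $(f_1:\dots:f_m)$, with non-zero $f_j\in K[X_1,\dots,X_d]$. The point $(\xi_0f_j(\xi_1,\dots,\xi_d))_j$ given by Theorem \ref{T:main} is then a generic point over $\oK$ of the affine cone over $X$. Conversely, if $X$ is a locus of special values, then by Theorem \ref{T:converse} the function field of $X$ over $\oK$ embeds in a finitely generated purely transcendental extension of $\oK$. This proves Corollary \ref{C:loci}.

For Corollary \ref{C:linear}, apply Theorem \ref{T:main} to $f_j:=X_1-\theta^j$. The elements $\xi_0(\xi_1-\theta^j)$ span $K\xi_0\oplus K\xi_0\xi_1$, and they are multiplicatively independent modulo $\oK^\times$ by unique factorization in $\oK[\xi_0,\xi_1]$.
\end{proof}

\begin{thebibliography}{ADTR20}

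\bibitem[And86]{And86} G. W. Anderson, \textit{$t$-motives}, Duke Math. J. 53 (1986), 457--502.

\bibitem[And00]{And00} G. W. Anderson, \textit{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. 160 (2004), 237--313.

\bibitem[ADTR20]{ADTR} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \textit{On special $L$-values of $t$-modules}, Adv. Math. 372 (2020), 107313.

\bibitem[Bha15]{Bha15} C. Bhagwat, \textit{On Deligne's periods for tensor product motives}, C. R. Math. 353 (2015), 191--195.

\bibitem[BP09]{BP09} G. B\"ockle and R. Pink, \textit{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics 9, 2009.

\bibitem[CGL26]{CGL26} X. Caruso, Q. Gazda and A. Lucas, \textit{Class formulas for effective Anderson motives}, arXiv:2609.17321.

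\bibitem[CY07]{CY07} C.-Y. Chang and J. Yu, \textit{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. 216 (2007), 321--345.

\bibitem[Del79]{Del79} P. Deligne, \textit{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 313--346.

\bibitem[Fan15]{Fang} J. Fang, \textit{Special $L$-values of abelian $t$-modules}, J. Number Theory 147 (2015), 300--325.

\bibitem[GG26]{GG26} O. Gezmi\c{s} and N. Green, \textit{Mellin transform formulas for special values of Goss $L$-functions}, arXiv:2611.09821.

\bibitem[GN21]{GN} O. Gezmi\c{s} and C. Namoijam, \textit{On the transcendence of special values of Goss $L$-functions attached to Drinfeld modules}, arXiv:2110.02569.

\bibitem[Gos96]{Goss} D. Goss, \textit{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

\bibitem[GND23]{GND23} N. Green and T. Ngo Dac, \textit{Algebraic relations among Goss's zeta values on elliptic curves}, Forum Math. Sigma 11 (2023), e90.

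\bibitem[LP13]{LP13} B. A. Lutes and M. A. Papanikolas, \textit{Algebraic independence of values of Goss $L$-functions at $s=1$}, J. Number Theory 133 (2013), 1000--1011.

\bibitem[Pap08]{Pap08} M. A. Papanikolas, \textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. 171 (2008), 123--174.

\bibitem[Pin97]{Pink} R. Pink, \textit{Hodge structures over function fields}, preprint, 1997.

\bibitem[Sch91]{Sch91} A. Schofield, \textit{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem[Ser62]{Ser62} J.-P. Serre, \textit{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem[Tae12]{Tae12} L. Taelman, \textit{Special $L$-values of Drinfeld modules}, Ann. of Math. 175 (2012), 369--391.

\bibitem[TW96]{TW96} Y. Taguchi and D. Wan, \textit{$L$-functions of $\varphi$-sheaves and Drinfeld modules}, J. Amer. Math. Soc. 9 (1996), 755--781.

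\bibitem[Vak06]{Vak06} R. Vakil, \textit{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Val79]{Val79} L. G. Valiant, \textit{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\bibitem[Ye26]{Ye26} J. Ye, \textit{On the transcendence of twisted special $L$-values at non-negative integers in characteristic $p$}, arXiv:2607.26416.

\bibitem[Yos01]{Yos01} H. Yoshida, \textit{Motives and Siegel modular forms}, Amer. J. Math. 123 (2001), 1171--1197.

\bibitem[Yu91]{Yu91} J. Yu, \textit{Transcendence and special zeta values in characteristic $p$}, Ann. of Math. 134 (1991), 1--23.

\end{thebibliography}

\end{document}
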